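\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Injective operators which are automorphisms]{A short construction of a Banach space whose injective operators are automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By gluing pairs of ultrafilters we obtain a short proof of the theorem of Avil\'es and Koszmider that on some infinite dimensional space $C(K)$ all injective operators are surjective.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Gowers \cite{gowers} and of Gowers and Maurey \cite{gowersmaurey} that an infinite dimensional Banach space need not be isomorphic to any of its proper subspaces. Examples of the form $C(K)$ were found by Koszmider \cite{few} and by Plebanek \cite{plebanek}. Avil\'es and Koszmider went further, and showed that injectivity alone may force an operator to be onto:

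\begin{theorem}[\cite{AK}]\label{main}
There is a compact Hausdorff space $K$ such that $C(K)$ is infinite dimensional and each injective bounded linear operator $T:C(K)\to C(K)$ is an isomorphism onto $C(K)$.
\end{theorem}

We give a simpler proof of this theorem. It is carried out in ZFC and works for both real and complex scalars. It uses no result on spaces with few operators. The outside tools are the Dieudonn\'e--Grothendieck theorem, the stability of the Fredholm index and Rosenthal's lemma, all stated below.

The general plan is that of \cite{AK}. We look for an almost $P$-space (this is necessary, by \cite[Proposition 2.3]{AK}) among the Stone spaces of subalgebras of $\mathcal P(\N)/Fin$, we make its operators close to multiplications, and we finish with the Fredholm index. Ruling out an operator by adding one set and forbidding another, with the help of Rosenthal's lemma and a fixed dense set of points, is the method of \cite{few}. Inductions of this kind, in which an almost disjoint family protects the earlier steps, go back to Haydon \cite{haydon}. The savings come from three changes.

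First, we choose $\cc$ pairs of free ultrafilters on $\N$ and take the algebra of \emph{all} sets which split none of the pairs. To protect an earlier step now means to avoid two points, and this replaces the preservation lemma \cite[Lemma 3.2]{AK}. The tasks of the induction are listed once, in advance, so there is no bookkeeping. There is also only one kind of step, because the same step applied to singletons gives the almost $P$ property.

Second, we apply Rosenthal's lemma to measures on $\beta\N\setminus\N$ rather than on $K$. There it controls all infinite unions at once. This removes Ramsey's theorem, the division into cases and the additional induction of length $\omega_1$ from the proof of \cite[Theorem 3.1]{AK}.

Third, we check directly that, at all but countably many points, the diagonal of an operator is continuous and its value is an eigenvalue. This takes the place of the representation of weak multipliers from \cite{few} and the commutativity theorem from \cite{schlackow}, on which \cite[Proposition 2.7]{AK} depends.

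\section{Almost $P$-spaces and centripetal operators}

In this section $K$ is a totally disconnected compact Hausdorff space and $M(K)=C(K)^*$ is the space of Radon measures on $K$. Operators are bounded and linear. Every infinite subset of $K$ contains a sequence of points with pairwise disjoint clopen neighbourhoods: cut $K$ into two clopen pieces which both meet the set, and repeat this inside a piece where the set is infinite. We need two classical facts.

\begin{enumerate}
\item[(DG)] A bounded set $H\subseteq M(K)$ is relatively weakly compact provided that $\sup_{\mu\in H}|\mu(a_n)|\to0$ for each sequence $(a_n)$ of pairwise disjoint clopen sets.
\item[(F)] The sum of an automorphism of $M(K)$ and a weakly compact operator on $M(K)$ is a Fredholm operator of index zero.
\end{enumerate}

The first is the Dieudonn\'e--Grothendieck theorem \cite[Theorem VII.14]{diestel}, where by regularity open sets may be replaced with clopen sets. The second holds because weakly compact operators on the $L_1$-space $M(K)$ are strictly singular \cite[Chapter 5]{albiackalton}, and strictly singular perturbations preserve Fredholm operators and their index \cite[Proposition 2.c.10]{LT}.

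\begin{definition}
$K$ is an almost $P$-space \cite{levy} if each nonempty $G_\delta$ subset of $K$ includes a nonempty open set. An operator $T$ on $C(K)$ is centripetal if $(T1_{a_n})(y_n)\to0$ whenever the sets $a_n$ are clopen and pairwise disjoint and $y_n\in K\setminus a_n$.
\end{definition}

The latter is the condition which defines weak multipliers in \cite{few}, restricted to characteristic functions. The name is taken from \cite{schlackow}. Given an operator $T$ on $C(K)$, for $y\in K$ and clopen $a\subseteq K$ put
$$g(y)=(T^*\delta_y)(\{y\}),\qquad s(a)=\sup_{z\in K}|(T1_a)(z)-g(z)1_a(z)|.$$
The function $g$, the diagonal of $T$, is bounded by $\|T\|$.

\begin{lemma}\label{small}
If $T$ is centripetal, then $s(a_n)\to0$ for each sequence $(a_n)$ of pairwise disjoint clopen sets.
\end{lemma}

\begin{proof}
Let $\nu_y=T^*\delta_y-g(y)\delta_y$. If $s(a)>\varepsilon>0$, then $|\nu_y(a)|>\varepsilon$ for some $y\in K$. The measure $\nu_y$ is regular and vanishes on $\{y\}$. So, removing from $a$ a small clopen neighbourhood of $y$, we get a clopen $c\subseteq a$ such that $y\notin c$ and $|(T1_c)(y)|=|\nu_y(c)|>\varepsilon$. As $T$ is centripetal, for a fixed $\varepsilon$ this can happen for only finitely many of the sets $a=a_n$.
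\end{proof}

\begin{lemma}\label{eigenvalue}
Suppose that $K$ is an almost $P$-space and $T$ is centripetal. There is a countable $E\subseteq K$ such that for each $y\in K\setminus E$:
\begin{enumerate}
\item $g$ is continuous at $y$;
\item there is a nonempty clopen $b$ with $T1_c=g(y)1_c$ for all clopen $c\subseteq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\geq1$ let $E_k$ be the set of points all of whose neighbourhoods include a clopen $c$ with $s(c)>1/k$. If $E_k$ were infinite, it would contain a sequence of points with pairwise disjoint neighbourhoods, contrary to Lemma \ref{small}. So $E=\bigcup_kE_k$ is countable.

A point $y\notin E$ has clopen neighbourhoods $a_k$ such that $s(c)\leq1/k$ for all clopen $c\subseteq a_k$. On $a_k$ the function $g$ is within $1/k$ of the continuous function $T1_{a_k}$, which proves (1). Shrinking $a_k$, we may now assume that $|g-g(y)|\leq1/k$ on $a_k$. Take a nonempty clopen $b\subseteq\bigcap_ka_k$. For clopen $c\subseteq b$ we have $s(c)=0$, so $T1_c=g1_c=g(y)1_c$.
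\end{proof}

\begin{proposition}\label{onto}
Suppose that $K$ is an almost $P$-space in which no sequence of distinct points converges. Then each injective centripetal operator $T$ on $C(K)$ is an automorphism.
\end{proposition}

\begin{proof}
Take $E$ from Lemma \ref{eigenvalue}. The function $g$ is Borel, since it has only countably many points of discontinuity. It has no zeros outside $E$, since $T$ is injective.

We claim that $F=\{y:|g(y)|<\delta\}$ is finite for some $\delta>0$. Otherwise there are distinct points $y_n$ with $g(y_n)\to0$. They cannot accumulate outside $E$, where $g$ is continuous and nonzero. Their closure is thus a countable compact space, hence metrizable, and a subsequence of $(y_n)$ converges. This contradicts the hypothesis.

Let $h$ be equal to $1$ on $F$ and to $g$ elsewhere. For $\mu\in M(K)$ write
$$T^*\mu=h\mu+(g-h)\mu+W\mu,\qquad\text{where }W\mu=T^*\mu-g\mu.$$
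The first summand defines an automorphism of $M(K)$, and the second an operator of finite rank. For clopen $a$ we have
$$|(W\mu)(a)|=\Big|\int(T1_a-g1_a)\,d\mu\Big|\leq s(a)\|\mu\|,$$
so $W$ is weakly compact by Lemma \ref{small} and (DG). By (F), $T^*$ is Fredholm of index zero, and therefore so is $T$. Being injective, $T$ is onto, and its inverse is bounded by the open mapping theorem.
\end{proof}

\section{Separation by unions}

Let $\N^*$ be the compact space of free ultrafilters on $\N$. Its clopen sets are $A^*=\{p\in\N^*:A\in p\}$ for $A\subseteq\N$. Picking a point in each nonempty $A^*$, we fix a dense set $D\subseteq\N^*$ of cardinality $\cc$. For a sequence $(A_n)$ of subsets of $\N$ and $\tau\subseteq\N$ we write $A_\tau=\bigcup_{n\in\tau}A_n$ and $A_\tau^*=(A_\tau)^*$.

\begin{definition}
A test is a sequence $(A_n,x_n)_{n\in\N}$ in which the sets $A_n\subseteq\N$ are pairwise disjoint and $x_n\in D\setminus A_\N^*$ for all $n$.
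\end{definition}

The sets $A_n$ may be finite and the points $x_n$ need not be distinct.

Let $\A$ be an algebra of subsets of $\N$ which contains the finite sets. By $K_\A$ we denote the Stone space of $\A/Fin$, that is, the space of ultrafilters of $\A$ with no finite member. Its clopen sets are $[A]=\{y\in K_\A:A\in y\}$ for $A\in\A$. Any sequence of pairwise disjoint clopen sets can be written as $([A_n])$ with $A_n\in\A$ pairwise disjoint: replace $A_n$ by $A_n\setminus\bigcup_{k<n}A_k$. The map $\pi(p)=p\cap\A$ is a continuous surjection of $\N^*$ onto $K_\A$, and $\pi^{-1}([A])=A^*$. Thus $f\mapsto f\circ\pi$ embeds $C(K_\A)$ isometrically in $C(\N^*)$.

We use Rosenthal's lemma (\cite[Lemma 1.1]{rosenthal}, \cite[Lemma I.4.1]{diesteluhl}) in its finitely additive form:

\begin{enumerate}
\item[(R)] If $\lambda_n$ are nonnegative finitely additive measures on $\mathcal P(\N)$ with $\sup_n\lambda_n(\N)<\infty$, and $\varepsilon>0$, then there is an infinite $M\subseteq\N$ such that $\lambda_n(M\setminus\{n\})<\varepsilon$ for all $n\in M$.
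\end{enumerate}

\begin{theorem}\label{criterion}
Let $\A$ be an algebra of subsets of $\N$ containing the finite sets. Suppose that for each test $(A_n,x_n)$ with all $A_n$ in $\A$ there is an infinite $\tau\subseteq\N$ such that
\begin{enumerate}
\item[(a)] $A_\tau\in\A$;
\item[(b)] $\tau\neq\{n:x_n\in B^*\}$ for all $B\in\A$.
\end{enumerate}
Then $K_\A$ is an infinite almost $P$-space, no sequence of distinct points of $K_\A$ converges, and all operators on $C(K_\A)$ are centripetal.
\end{theorem}

\begin{proof}
If $A_n\in\A$ are pairwise disjoint and $\N\setminus A_\N$ is infinite, then $D\setminus A_\N^*\neq\emptyset$. So $(A_n)$ is part of a test, and $A_\tau\in\A$ for some infinite $\tau$. Applying this observation to singletons, we see that every infinite subset of $\N$ includes an infinite member of $\A$. In particular $K_\A$ is infinite and has no isolated points.

A nonempty $G_\delta$ subset of $K_\A$ includes $\bigcap_n[B_n]$ for some decreasing sequence of infinite sets $B_n\in\A$. Take an infinite $B\subseteq\N$ such that $B\setminus B_n$ is finite for all $n$. Shrinking it, we may assume that $B\in\A$. Then $\emptyset\neq[B]\subseteq\bigcap_n[B_n]$, so $K_\A$ is an almost $P$-space.

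Suppose that a sequence $(y_n)$ of distinct points converges. We may assume that $y_n\in[A_n]$ with $A_n\in\A$ pairwise disjoint. The observation above, applied to $(A_{2n})$, gives an infinite set $\tau$ of even numbers with $A_\tau\in\A$. The clopen set $[A_\tau]$ contains $y_n$ exactly when $n\in\tau$, which contradicts convergence.

Finally, suppose that an operator $T$ on $C(K_\A)$ is not centripetal. Then there are $0<\varepsilon<1$, pairwise disjoint $A_n\in\A$ and points $y_n$ such that
$$y_n\notin[A_n]\quad\text{and}\quad|(T1_{[A_n]})(y_n)|>3\varepsilon\qquad(n\in\N).$$
These are open conditions on $y_n$, so we may assume that $y_n=\pi(x_n)$ with $x_n\in D$. By the Hahn--Banach theorem there are $\mu_n\in M(\N^*)$ with $\|\mu_n\|\leq\|T\|$ and
$$\mu_n(A^*)=(T1_{[A]})(y_n)\qquad(A\in\A).$$
Apply (R) to $\lambda_n(\sigma)=(|\mu_n|+\delta_{x_n})(A_\sigma^*)$, which is defined for all $\sigma\subseteq\N$, whether or not $A_\sigma\in\A$. After discarding the terms with indices outside $M$ and renumbering the rest, we have
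\begin{equation}\label{rosenthal}
(|\mu_n|+\delta_{x_n})(A^*_{\N\setminus\{n\}})<\varepsilon\qquad(n\in\N).
\end{equation}
As $\varepsilon<1$, this gives $x_n\notin A^*_{\N\setminus\{n\}}$. Also $x_n\notin A_n^*$, so $(A_n,x_n)$ is a test. Take $\tau$ satisfying (a) and (b), and let $f=T1_{[A_\tau]}$. Since $f(y_n)=\mu_n(A_\tau^*)$ and $|\mu_n(A_n^*)|>3\varepsilon$, it follows from \eqref{rosenthal} that
$$|f(y_n)|>2\varepsilon\ \text{ for }n\in\tau,\qquad|f(y_n)|<\varepsilon\ \text{ for }n\notin\tau.$$
Some clopen set $[B]$ includes the compact set $\{|f|\geq2\varepsilon\}$ and misses the compact set $\{|f|\leq\varepsilon\}$. Then $\tau=\{n:x_n\in B^*\}$, contrary to (b).
\end{proof}

\section{The construction}

We say that $B\subseteq\N$ \emph{splits} a pair $(p,q)$ of points of $\N^*$ if $1_{B^*}(p)\neq1_{B^*}(q)$. Given any family of pairs, the sets which split none of them form an algebra containing the finite sets.

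\begin{theorem}\label{construction}
Some algebra $\A$ of subsets of $\N$ has the properties assumed in Theorem \ref{criterion}.
\end{theorem}

\begin{proof}
There are $\cc^{\aleph_0}=\cc$ tests. List them as $(A_n^\xi,x_n^\xi)_{n\in\N}$ for $\xi<\cc$. Fix a family $\mathcal M$ of $\cc$ infinite subsets of $\N$ with pairwise finite intersections.

We proceed by induction on $\xi<\cc$. Step $\xi$ is either skipped, or it produces $\tau_\xi\in\mathcal M$, the set $S_\xi=\bigcup_{n\in\tau_\xi}A_n^\xi$, and a pair $(p_\xi,q_\xi)$ in $\N^*$ with
\begin{equation}\label{pair}
p_\xi\in\overline{\{x_n^\xi:n\in\tau_\xi\}},\qquad q_\xi\in\overline{\{x_n^\xi:n\notin\tau_\xi\}}.
\end{equation}
We keep a single requirement: \emph{no set $S_\eta$ splits any pair $(p_\zeta,q_\zeta)$}.

Consider step $\xi$, and drop the superscript $\xi$. If some $A_n$ splits an earlier pair, we skip the step. Otherwise let $\B$ be the algebra generated by the earlier sets $S_\eta$, so that $|\B|<\cc$. The sets
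$$R_\tau=A_\tau^*\setminus\bigcup_{n\in\tau}A_n^*\qquad(\tau\in\mathcal M)$$
are pairwise disjoint. Indeed, for distinct $\tau,\sigma\in\mathcal M$ the set $\tau\cap\sigma$ is finite, and so $A_\tau^*\cap A_\sigma^*=\bigcup_{n\in\tau\cap\sigma}A_n^*$. Hence each of the following two conditions fails for fewer than $\cc$ members $\tau$ of $\mathcal M$:
\begin{enumerate}
\item $R_\tau$ contains no point of an earlier pair;
\item $\tau\neq\{n:x_n\in B^*\}$ for all $B\in\B$.
\end{enumerate}
Choose $\tau_\xi=\tau$ satisfying both.

The set $S_\xi=A_\tau$ splits no earlier pair. For if one point of such a pair is in $A_\tau^*$, then by (1) it is in $A_n^*$ for some $n\in\tau$. As $A_n$ does not split the pair, the other point is in $A_n^*\subseteq A_\tau^*$ too.

Let $P$ and $Q$ be the two closures in \eqref{pair}. By (2), no $B\in\B$ satisfies $P\subseteq B^*$ and $Q\cap B^*=\emptyset$. So the images of $P$ and $Q$ under $p\mapsto p\cap\B$ are compact subsets of the Stone space of $\B$ which no clopen set separates, and therefore they meet. Choose $p_\xi\in P$ and $q_\xi\in Q$ with $p_\xi\cap\B=q_\xi\cap\B$. No earlier $S_\eta$ splits this pair. Neither does $S_\xi$: by the definition of a test the open set $A_\tau^*$ contains no $x_n$, so it misses $P\cup Q$. This completes the induction.

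Let $\A$ consist of all subsets of $\N$ which split none of the pairs $(p_\xi,q_\xi)$. If all the sets of the $\xi$-th test belong to $\A$, then step $\xi$ was not skipped. Our requirement gives $S_\xi\in\A$, which is (a) for $\tau_\xi$. By \eqref{pair}, any $B\subseteq\N$ with $\tau_\xi=\{n:x_n^\xi\in B^*\}$ splits $(p_\xi,q_\xi)$, and this gives (b).
\end{proof}

Theorems \ref{construction} and \ref{criterion} together with Proposition \ref{onto} yield Theorem \ref{main} in the following form.

\begin{corollary}
For the algebra $\A$ above, $C(K_\A)$ is infinite dimensional, it embeds isometrically in $C(\N^*)=\ell_\infty/c_0$, and all injective operators on it are automorphisms.
\end{corollary}

\section{Invariant subspaces}

The invariant subspaces found in \cite[Proposition 5.1]{AK} also come out of our proof, and they consist of eigenvectors.

\begin{proposition}
Let $\A$ be as in Theorem \ref{criterion} and let $T$ be an operator on $C(K_\A)$. There are a scalar $t$ and a clopen set $b$ with $\emptyset\neq b\neq K_\A$ such that $Tf=tf$ whenever $f$ vanishes outside $b$.
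\end{proposition}

\begin{proof}
An infinite compact space in which no sequence of distinct points converges is uncountable. So Lemma \ref{eigenvalue} applies to some $y\in K_\A$, and gives $b$ and $t=g(y)$. As $K_\A$ has no isolated points, we may shrink $b$ to a proper subset of $K_\A$. The functions $1_c$ for clopen $c\subseteq b$ are linearly dense in the space of functions vanishing outside $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{albiackalton} F. Albiac, N. J. Kalton, \emph{Topics in Banach space theory}, 2nd ed., Graduate Texts in Mathematics 233, Springer, 2016.

\bibitem{AK} A. Avil\'es, P. Koszmider, \emph{A Banach space in which every injective operator is surjective}, Bull. Lond. Math. Soc. 45 (2013), 1065--1074. Numbering as in arXiv:1209.3042.

\bibitem{diestel} J. Diestel, \emph{Sequences and series in Banach spaces}, Graduate Texts in Mathematics 92, Springer, 1984.

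\bibitem{diesteluhl} J. Diestel, J. J. Uhl, \emph{Vector measures}, Mathematical Surveys 15, Amer. Math. Soc., 1977.

\bibitem{gowers} W. T. Gowers, \emph{A solution to Banach's hyperplane problem}, Bull. London Math. Soc. 26 (1994), 523--530.

\bibitem{gowersmaurey} W. T. Gowers, B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{haydon} R. Haydon, \emph{A non-reflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J. Math. 40 (1981), 65--73.

\bibitem{few} P. Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. 330 (2004), 151--183.

\bibitem{levy} R. Levy, \emph{Almost-$P$-spaces}, Canad. J. Math. 29 (1977), 284--288.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach spaces I. Sequence spaces}, Springer, 1977.

\bibitem{plebanek} G. Plebanek, \emph{A construction of a Banach space $C(K)$ with few operators}, Topology Appl. 143 (2004), 217--239.

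\bibitem{rosenthal} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\bibitem{schlackow} I. Schlackow, \emph{Centripetal operators and Koszmider spaces}, Topology Appl. 155 (2008), 1227--1236.

\end{thebibliography}

\end{document}
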